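\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\bD}{\mathbf D}
\newcommand{\OF}{\textsc{One-face Min-sum Paths}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\loss}{loss}

\title{Shortest disjoint paths on one face:\\ a dichotomy via linear delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given a plane graph with $k$ pairs of terminals on a single face, one can
  decide in polynomial time whether the pairs can be joined by vertex-disjoint
  paths. Colin de Verdi\`ere and Schrijver (STACS 2008) asked whether the total
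  length of the paths can also be minimized in polynomial time. This is known
  for fixed $k$ and for some special orders of the terminals. We settle the
  question when $k$ is part of the input. The complexity is governed by the
  number $p$ of \emph{ears}, i.e., pairs whose two terminals are consecutive
  around the face.

  First, much as Eiben, Koana and Wahlstr\"om (2025) do for
  problems over linear delta-matroids, we encode the unbounded part of the problem
  in a Pfaffian, then sieve for the few constraints that remain. For
  polynomially bounded lengths, we find and count the optimal solutions
  deterministically in time $(2k/p+1)^{2p}n^{O(1)}$. For every fixed $p$ this is
  polynomial, however many paths there are.

  Second, we show that the problem is NP-hard in general, even on unweighted
  graphs of maximum degree three. Together, the results classify all families
  of pairings that are closed under deleting and duplicating pairs: unless
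  $\mathrm{P}=\mathrm{NP}$, such a family is tractable if and only if its number
  of ears is bounded.
\end{abstract}

\section{Introduction}

\emph{Disjoint paths} problems ask for non-intersecting routes between
prescribed pairs of vertices. Formally, we are given an undirected graph
$G=(V,E)$ on $n$ vertices, a set $T \subseteq V$ of $2k$ \emph{terminals}, and a
partition $\pi$ of $T$ into pairs, called a \emph{pairing}. A \emph{solution} is
a set of $k$ vertex-disjoint paths, one joining each pair. In the \emph{min-sum}
version, we are also given lengths $w \colon E \to \{1,\ldots,W\}$, and we seek a
solution of minimum total length.

A classical special case, motivated by wire routing, is that $G$ is drawn in a
disc without crossings and $T$ lies on the boundary. We call the resulting
min-sum problem \OF. Here, the existence of a solution can be tested in
polynomial time even if $k$ is part of the input~\cite{RS86}. Colin de
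Verdi\`ere and Schrijver~\cite{CS11} solved the min-sum problem, for arbitrary
$k$, when all sources lie on one face and all sinks on another. They asked for a
polynomial-time algorithm when all terminals lie on a common face.

Several partial answers are known. If the terminals occur in the
\emph{parallel} order $s_1,\ldots,s_k,t_k,\ldots,t_1$, then the problem is a
minimum-cost flow problem~\cite{HP02}. Kobayashi and Sommer~\cite{KS10} solved
the case $k \le 3$. Borradaile, Nayyeri and Zafarani~\cite{BNZ15} gave an
$O(kn^5)$-time algorithm for the \emph{serial} order $s_1,t_1,\ldots,s_k,t_k$.
Datta, Iyer, Kulkarni and Mukherjee~\cite{DIKM18} handled every order in time
$4^k(nW)^{O(1)}$. The variant where each path has its own length bound is
strongly NP-hard~\cite{HP02}. For the min-sum problem with unbounded $k$,
neither a polynomial-time algorithm nor a hardness proof was known, to the best
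of our knowledge.

\paragraph*{Delta-matroids.}
The determinants used by Datta et al.\ describe paths from a set of sources to a
set of sinks, and exponentially many choices of sources are needed to isolate
one pairing. \emph{Linear delta-matroids}, which are represented by
skew-symmetric matrices, can describe paths between any number of terminal
classes at once~\cite{Wah24}.

Eiben, Koana and Wahlstr\"om~\cite{EKW25} recently developed an algorithmic
method for these objects, extending determinantal sieving~\cite{EKW24}. The
matching-like part of a problem, however large, is enumerated by one Pfaffian.
The remaining constraints are imposed by a sieve, whose cost depends on their
rank rather than on the size of the solution. They also located the limit of the
method: unlike matroids, delta-matroids cannot be truncated, and problems where
the remaining constraints have unbounded rank tend to be hard.

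In this paper, we show a similar picture for \OF.

\subsection{Pairings with few ears}

We may assume that $\pi$ is \emph{non-crossing}, i.e., that no two pairs
interleave around the disc, as otherwise there is no solution. An \emph{ear} of
$\pi$ is a pair whose terminals are consecutive in the cyclic order. For
$k \ge 2$, the parallel order has two ears and the serial order has $k$.

\begin{restatable}{theorem}{thmears} \label{thm:ears}
  \OF{} with $p$ ears can be solved deterministically in time
  $(2k/p+1)^{2p}(nW)^{O(1)}$. The optimal solutions can be counted within the
  same time.
\end{restatable}

The running time is always at most $2^{O(k)}(nW)^{O(1)}$, and for fixed $p$ it
is polynomial in $n$ and $W$ with no bound on $k$. The proof gives access to a
generating function for the solutions, so it can be composed with the
delta-matroid sieve of~\cite{EKW25}.

\begin{restatable}{theorem}{thmconstrained} \label{thm:constrained}
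  Consider an instance of \OF{} with $p$ ears, an integer $q$, and a linear
  delta-matroid $D$ of rank $r$ on $E$, represented over a finite field of
  characteristic~2. In randomized time $O^*(2^r(2k/p+1)^{2p}W^{O(1)})$, we can
  compute the minimum length of a solution whose edge set contains a feasible
  set of $D$ of size $q$.
\end{restatable}

For example, if the edges are colored, we can ask for a shortest solution that
uses at least $r$ colors.

\paragraph*{The sieve in brief.}
Cut the boundary circle between the two terminals of each ear. This splits $T$
into $p$ blocks, and every pair of $\pi$ joins two distinct blocks. We give block
$i$ a variable $y_i$, and construct a Pfaffian in which a path between blocks
$i \le j$ has weight $y_i-y_j$. This removes every pairing with a pair inside a
block, and only $k^{O(p)}$ pairings survive. For instance, the serial order with
$k=4$ has four blocks of size two, and the Pfaffian takes the form
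\[
  c'X^2+c_\pi XY+c''Y^2,
  \qquad X=(y_1-y_2)(y_3-y_4), \quad Y=(y_1-y_4)(y_2-y_3),
\]
where $c_\pi$ is the generating function that we want. In general, the
polynomials attached to the surviving pairings are linearly independent, so we
can sieve out $c_\pi$.

\subsection{Hardness and the dichotomy}

Our second result answers the question of Colin de Verdi\`ere and Schrijver in
the negative, unless $\mathrm{P}=\mathrm{NP}$. To \emph{duplicate} a pair of a
non-crossing pairing is to add a parallel pair immediately next to it. A pairing
is \emph{bundled serial} if it arises from a serial order by duplications. It
then consists of groups of nested pairs, placed side by side.

\begin{restatable}{theorem}{thmhard} \label{thm:hard}
  \OF{} is NP-hard, even if all edges have length one, the maximum degree is
  three, and the pairing is bundled serial.
\end{restatable}

Hardness for planar digraphs follows by replacing each edge with two arcs.

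A constraint in the reduction resembles the example by which Eiben et
al.~\cite[Section~4.1]{EKW25} show that truncation fails: removing the largest
set from the delta-matroid $\{\emptyset,\{a,b\},\{c,d\},\{a,b,c,d\}\}$ leaves a
set system that is not a delta-matroid. This system describes a bottleneck that
one path may traverse via edges $a,b$, or another via edges $c,d$, where no path
may change from one route to the other. An undirected graph cannot forbid such a
change. We show that the pairing and the lengths can make it useless, at all
bottlenecks simultaneously. The proof is combinatorial and does not rely on the
theorems of~\cite{EKW25}.

The two results match in the following sense. Closure under duplication
corresponds to allowing arbitrary demand values, as in multiflow problems.

\begin{restatable}{theorem}{thmdichotomy} \label{thm:dichotomy}
  Let $\cC$ be a family of non-crossing pairings that is closed under deleting
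  and duplicating pairs. Consider \OF{} with pairings from $\cC$ and lengths
  given in unary. If the number of ears is bounded over $\cC$, then the problem
  can be solved in polynomial time. Otherwise, it is NP-hard.
\end{restatable}

\subsection{Further related work}

Paths between distinct blocks of terminals are known as Mader paths.
Lov\'asz~\cite{Lov80} reduced their packing to matroid parity, and
Wahlstr\"om~\cite{Wah24} showed that they define a linear delta-matroid. For
$p \le 3$, only one pairing survives in our Pfaffian. In that case, an optimal
solution can also be found, even for binary lengths, by Yamaguchi's
reduction~\cite{Yam16} to weighted linear matroid parity~\cite{IK22}.

Our generating function is a relative of the Pfaffian formulas of Kenyon and
Wilson~\cite{KW09} for tripartite boundary connections, and of the quaternion
determinants used by Kenyon~\cite{Ken14}. The independence of the polynomials of
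non-crossing pairings goes back to Rumer, Teller and Weyl~\cite{RTW32}, and a
triangular elimination over all pairings underlies the algorithm of Datta et
al.~\cite{DIKM18}. For other algebraic algorithms for min-sum disjoint paths,
see~\cite{BH19,HN18,KT22,CD25}. For the planar problem in which each path must
itself be a shortest path, see~\cite{PSW25}.

Our reduction uses Poljak's edge subdivision trick~\cite{Pol74}, and measures an
independent set by the edges that it misses, as in Conforti et
al.~\cite{CFHJW20}. The rounding step is in the spirit of persistency
theorems~\cite{NT75,Hir15}, but we prove it directly.

\paragraph*{Organization.}
Section~\ref{sec:background} collects the algebraic background.
Theorems~\ref{thm:ears} and~\ref{thm:constrained} are proved in
Section~\ref{sec:sieve}, and Theorems~\ref{thm:hard} and~\ref{thm:dichotomy} in
Section~\ref{sec:hard}. Section~\ref{sec:conclusion} lists some open questions.

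\paragraph*{Preliminaries.}
Graphs are simple and undirected. We write $[m]=\{1,\ldots,m\}$, and $\alpha(G)$
for the maximum size of an independent set in $G$. The $O^*$ notation hides
factors polynomial in the input size. A \emph{linkage} is a set of $k$
vertex-disjoint paths whose endpoints are the $2k$ terminals. We identify a
linkage $P$ with its edge set, and write $\sigma(P)$ for the pairing that it
induces. By planarity, $\sigma(P)$ is non-crossing. For a multiset $F$ of edges,
$x^F$ denotes $\prod_{e \in F}x_e$.

\section{Background on Pfaffians and delta-matroids} \label{sec:background}

\paragraph*{Pfaffians.}
Consider the exterior algebra with generators $e_1,\ldots,e_{2m}$ over a
polynomial ring with rational coefficients, so that $e_ie_j=-e_je_i$. Elements of
even degree commute with all elements. For a skew-symmetric $2m \times 2m$
matrix $A$, let $\omega=\sum_{i<j}A[i,j]\,e_ie_j$. The \emph{Pfaffian} $\Pf A$ is
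the coefficient of $e_1 \cdots e_{2m}$ in $\exp(\omega)=\sum_j \omega^j/j!$. It is
a polynomial with integer coefficients in the entries of $A$, and
$(\Pf A)^2=\det A$. It can be evaluated in polynomial time over $\mathbb Q$ and
over finite fields.

\paragraph*{Linear delta-matroids.}
A skew-symmetric matrix $A$ with zero diagonal, indexed by a disjoint union
$S \cup U$, defines the set system
\[
  \bD(A)/U=(S,\cF), \qquad \cF=\{F \subseteq S \mid \Pf A[F \cup U] \ne 0\}.
\]
If $\cF \ne \emptyset$, this is a \emph{linear delta-matroid}, given in
\emph{contraction representation}~\cite{KW25}. The members of $\cF$ are
\emph{feasible}, and the largest size of a feasible set is the \emph{rank}. We
use the following result for Theorem~\ref{thm:constrained}.

\begin{lemma}[Delta-matroid sieving {\cite[Section~3.2]{EKW25}}] \label{lem:ekw}
  Let $D$ be a linear delta-matroid of rank $r$ on $S$, represented over a
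  finite field of characteristic 2 with at least $3q$ elements. Let $R$ be a
  homogeneous polynomial of degree $q$ in variables $\zeta_e$, $e \in S$, over
  this field. With $O^*(2^r)$ evaluations of $R$ and $O^*(2^r)$ further time, we
  can test whether $R$ has a monomial $\prod_{e \in F}\zeta_e$ with $F$
  feasible. The test is randomized and has no false positives.
\end{lemma}

\section{Sieving for a prescribed pairing} \label{sec:sieve}

In this section, we prove the algorithmic results. We construct the Pfaffian in
Section~\ref{ssec:gf}, sieve it in Section~\ref{ssec:sieve}, and derive the
algorithms in Section~\ref{ssec:alg}.

Cut the boundary circle between the terminals of each ear. (If $k=1$, cut it in
both gaps and take $p=2$.) This partitions $T$ into intervals $T_1,\ldots,T_p$,
the \emph{blocks}. Name the terminals $1,\ldots,2k$ in cyclic order so that
$T_1,\ldots,T_p$ are consecutive intervals of $[2k]$, and let $\iota(s)$ be the
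index of the block of $s$.

A pairing is \emph{proper} if it is non-crossing and no pair lies within a block.
The input pairing $\pi$ is proper. Indeed, if a block contained a pair, then an
innermost such pair would consist of consecutive terminals, and we would have
cut between them. For a pairing $\sigma$, define
\[
  f_\sigma(y)=\prod_{\{s,t\} \in \sigma,\ s<t}\bigl(y_{\iota(s)}-y_{\iota(t)}\bigr).
\]

\subsection{A generating function for linkages} \label{ssec:gf}

A \emph{background} of a linkage $P$ is a vertex-disjoint collection $C$ of
cycles and doubled edges in $G-V(P)$, viewed as a multiset of edges. It may be
empty. If it has $a$ cycles (of length at least three) and $b$ doubled edges,
let $\varepsilon(C)=(-2)^a(-1)^b$. Define
\begin{equation} \label{eq:c}
  c_\sigma(x)=\sum_{P \colon \sigma(P)=\sigma}\ \sum_{C}\varepsilon(C)\,x^Px^C,
\end{equation}
where $C$ ranges over the backgrounds of $P$.

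\begin{lemma} \label{lem:gf}
  In polynomial time, we can construct a skew-symmetric matrix $A$ with entries
  in $\mathbb Z[x,y]$ such that
  \[
    \Pf A=\sum_{\sigma \text{ proper}}c_\sigma(x)f_\sigma(y).
  \]
\end{lemma}
\begin{proof}
  Take two generators $v',v''$ for each $v \in V \setminus T$, and let
  $\mu_v=v''v'$. Take one generator $\xi_s$ for each $s \in T$, and let
  $s'=y_{\iota(s)}\xi_s$ and $s''=\xi_s$. For $u,v \in V$, put
  $\theta_{uv}=u'v''+v'u''=\theta_{vu}$. Let $A$ be the matrix of
  \[
    \omega=\sum_{v \in V \setminus T}\mu_v+\sum_{e \in E}x_e\theta_e,
  \]
  with the generators ordered so that their product is
  $\xi_1 \cdots \xi_{2k}\prod_{v \notin T}\mu_v$.

  For $v \notin T$ and any vertices $u,z \ne v$, possibly equal, we have
  \begin{equation} \label{eq:concat}
    \theta_{uv}\theta_{vz}=u'v''v'z''+v'u''z'v''=\mu_v\theta_{uz}.
  \end{equation}
  Moreover, $\theta_{vv}=-2\mu_v$ for $v \notin T$, and
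  $\theta_{st}=(y_{\iota(s)}-y_{\iota(t)})\xi_s\xi_t$ for $s,t \in T$.

  For an edge $e$, the element $\theta_e$ is linear in the generators of each
  endpoint. Hence $\theta_e^3=0$, and
  \[
    \exp(\omega)=\prod_{v \notin T}(1+\mu_v)
      \prod_{e \in E}\bigl(1+x_e\theta_e+\tfrac12x_e^2\theta_e^2\bigr).
  \]
  A term of this product selects a multiset of edges. To contribute to the top
  coefficient, it must give every terminal degree one, and every other vertex
  $v$ either degree two, or degree zero and the factor $\mu_v$. Thus, the
  selected edges form a linkage $P$ together with a background.

  We evaluate each component by~\eqref{eq:concat}. Apart from its $x$-variables
  and a factor $\mu_v$ for each of its non-terminals, a cycle contributes $-2$,
  a doubled edge contributes $-1$, and a path with ends $s<t$ contributes
  $(y_{\iota(s)}-y_{\iota(t)})\xi_s\xi_t$. For a non-crossing pairing, the
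  product of the elements $\xi_s\xi_t$ is $\xi_1 \cdots \xi_{2k}$, as one sees by
  repeatedly removing a pair of consecutive terminals. Therefore $\Pf A$ is the
  sum of $c_\sigma f_\sigma$ over all non-crossing $\sigma$. Finally,
  $f_\sigma=0$ if $\sigma$ has a pair within a block.
\end{proof}

If $U$ is the set of generators of non-terminals, then $\bD(A)/U$ represents the
Mader delta-matroid~\cite{Wah24} of the blocks. Its feasible sets record which
terminals can be linked, but not how they are paired. We recover the pairing
from the dependence of the representation on $y$.

\subsection{The sieve} \label{ssec:sieve}

Each $f_\sigma$ has degree at most $|T_i|$ in $y_i$. By the inequality of
arithmetic and geometric means, the number of monomials within these degree
bounds is
\[
  N=\prod_{i \in [p]}(|T_i|+1) \le (2k/p+1)^p.
\]
Call the smaller terminal of a pair its \emph{opener} and the larger its
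\emph{closer}. Let $d(\sigma) \in \mathbb N^p$ list the number of openers of
$\sigma$ in each block. We order monomials lexicographically, with
$y_1>\cdots>y_p$.

\begin{lemma} \label{lem:triangular}
  For a proper pairing $\sigma$, the leading monomial of $f_\sigma$ is
  $y^{d(\sigma)}$, with coefficient 1. For each $d \in \mathbb N^p$, at most one
  proper pairing $\sigma$ has $d(\sigma)=d$, and in polynomial time we can find
  it or report that there is none.
\end{lemma}
\begin{proof}
  The leading term of each factor of $f_\sigma$ is the variable of the opener,
  which gives the first claim. A non-crossing pairing is determined by its set
  of openers, by matching brackets. In particular, an opener that is immediately
  followed by a closer is paired with it. In a proper pairing this cannot happen
  within a block, so the openers in $T_i$ are its last $d_i$ terminals. This
  leaves one candidate, which we can check.
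\end{proof}

\begin{lemma} \label{lem:sieve}
  Given values for the variables $x_e$, either in $\mathbb Q$ or in a finite
  field with more than $2k$ elements, we can evaluate $c_\pi$ in time
  $O^*(N^2)$.
\end{lemma}
\begin{proof}
  Evaluate $\Pf A$ on a product grid with $|T_i|+1$ values for each $y_i$, and
  interpolate one variable at a time. This gives all coefficients of
  $Z(y)=\sum_\sigma c_\sigma f_\sigma(y)$. Now go through the at most $N$ proper
  pairings $\sigma$ in decreasing order of $y^{d(\sigma)}$. For each, read off
  the coefficient of $y^{d(\sigma)}$ in $Z$, and subtract this multiple of
  $f_\sigma$ from $Z$.

  By induction, when we reach $\sigma$, the terms of all earlier pairings have
  been removed. By Lemma~\ref{lem:triangular}, no later pairing contributes to
  $y^{d(\sigma)}$. Hence the coefficient that we read is $c_\sigma$. Expanding
  and subtracting $f_\sigma$ takes $O^*(N)$ operations. Over $\mathbb Q$, every
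  intermediate polynomial is a partial sum of the terms $c_\sigma f_\sigma$, so
  its coefficients have polynomial bit length by~\eqref{eq:c}.
\end{proof}

\subsection{Algorithmic results} \label{ssec:alg}

\thmears*
\begin{proof}
  Substitute $x_e=z^{w(e)}$. A linkage and a background have at most $n$ edges
  in total, so $c_\pi$ becomes a polynomial in $z$ of degree at most $nW$. We
  interpolate it from the values $z=0,\ldots,nW$, using Lemma~\ref{lem:sieve}.

  If there is no solution, then this polynomial is zero. Otherwise, let $L$ be
  the optimal length. Since lengths are positive, every term of~\eqref{eq:c}
  with a non-empty background has degree greater than $L$. Thus the lowest term
  has degree $L$, and its coefficient is the number of optimal solutions.

  To find a solution, consider the edges one at a time, and delete each edge
  whose removal leaves the optimum unchanged. Every remaining edge belongs to
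  every remaining optimal solution, so these edges form an optimal solution.
\end{proof}

\thmconstrained*
\begin{proof}
  Pass to an extension field whose size exceeds a suitable polynomial in $nW$.
  In characteristic 2, backgrounds that contain a cycle vanish
  from~\eqref{eq:c}. Substituting $x_e=a_ez^{w(e)}(1+\zeta_e)$ gives
  \[
    c_\pi=\sum_{P,M}a^P(a^M)^2z^{w(P)+2w(M)}
      \prod_{e \in P}(1+\zeta_e)\prod_{e \in M}(1+\zeta_e^2),
  \]
  where $P$ is a solution and $M$ is a matching in $G-V(P)$. For $F \subseteq E$,
  the coefficient of $z^j\prod_{e \in F}\zeta_e$ is the sum of $a^P(a^M)^2$ over
  all pairs with $F \subseteq P$ and $w(P)+2w(M)=j$. These monomials in $a$ are
  distinct.

  Let $L$ be the optimum, with $L=\infty$ if no solution meets the constraint.
  For $j<L$, the coefficient is zero for every feasible $F$ of size $q$. For
  $j=L$, it is a non-zero polynomial of degree at most $n$ for some such $F$. By
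  the Schwartz--Zippel lemma, it remains non-zero with high probability when the
  $a_e$ are chosen at random.

  For $j=0,\ldots,nW$, let $R_j(\zeta)$ be the part of the coefficient of $z^j$
  that is homogeneous of degree $q$. We can evaluate $R_j$ by
  Lemma~\ref{lem:sieve} and interpolation. We apply Lemma~\ref{lem:ekw} to each
  $R_j$, and return the least $j$ that is accepted.
\end{proof}

\section{Hardness for unboundedly many ears} \label{sec:hard}

In this section, we prove the following.

\thmhard*

We reduce from \textsc{Independent Set} on connected cubic planar graphs, which
is NP-hard~\cite{Moh01}. Informally, each vertex becomes a U-shaped path that
hangs from the boundary and chooses one of two routes at its bottom. Each edge
becomes a chain of bottlenecks between two such choices. There are two
difficulties. First, to reach its vertex, a path must cross the chains of other
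edges. Section~\ref{ssec:layout} prepares for this by subdividing those edges.
Second, the paths may use the chains as shortcuts. The lengths in
Section~\ref{ssec:construction} are chosen so that they gain nothing by doing
so, which we prove in Section~\ref{ssec:rounding}.

\subsection{A layout for independent sets} \label{ssec:layout}

A \emph{visibility layout} of a graph represents the vertices by pairwise
disjoint vertical segments, called \emph{bars}, which may be single points. Each
edge is a horizontal segment that joins the bars of its endpoints and meets no
other bar. Every planar graph has such a layout with integer coordinates linear
in its size, and one can be computed in polynomial time~\cite{RT86,TT86}. We
identify vertices with their bars, and call the vertical coordinate the
\emph{height}.

Let $Q$ be a graph with positive edge weights $\lambda$. For an independent set
$I$ of $Q$, let $\loss(I)$ be the total weight of the edges with no endpoint in
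$I$. Let $\loss(Q)$ be the minimum of $\loss(I)$ over all independent sets.

\begin{lemma} \label{lem:layout}
  Given a cubic planar graph $G_0$ with $m$ edges, we can compute in polynomial
  time a subdivision $Q$ of $G_0$ with edge weights in $\{1,m+1\}$ such that
  $\loss(Q)=m-3\alpha(G_0)$. We can also compute a visibility layout of $Q$ in
  which the heights of the edges and of the ends of the bars are polynomially
  bounded multiples of 10, and
  \begin{itemize}
  \item[$(*)$] for every edge $e$ of $Q$, each bar whose horizontal position is
    strictly between the ends of $e$ lies entirely above $e$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Take a visibility layout of $G_0$, scale it by 10, and process its edges from
  bottom to top. For an edge $e$, let $X$ be the set of horizontal positions,
  strictly between the ends of $e$, at which there is currently a bar below $e$.
  If $|X|$ is odd, add to $X$ a position in the same range that no bar uses.
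  Subdivide $e$ by a one-point bar at each position of $X$.

  The pieces of $e$ satisfy~$(*)$. Bars added later are higher than $e$ or
  outside its horizontal range, so they preserve~$(*)$. Each edge introduces at
  most one new position, so the size stays polynomial.

  An edge $uv$ of $G_0$ has now become a path $u=b_0,b_1,\ldots,b_{2r+1}=v$. Give
  $b_{i-1}b_i$ weight $1$ for odd $i$, and weight $m+1$ for even $i$.

  Let $I_0$ be independent in $G_0$. On each path, name the ends so that
  $v \notin I_0$, and add $b_2,b_4,\ldots,b_{2r}$ to the set. The result is
  independent in $Q$. The only edge of the path that it can miss is the first,
  and it does so exactly when $u \notin I_0$. As $G_0$ is cubic, the loss is
  $m-3|I_0|$.

  Conversely, let $I$ have minimum loss in $Q$. Then $\loss(I) \le m$, so $I$
  misses no edge of weight $m+1$. On a path as above, put
  $g_i=1-|I \cap \{b_{i-1},b_i\}| \ge 0$. Since $g_i=0$ for even $i$,
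  \[
    \sum_i g_i=\sum_i(-1)^{i+1}g_i=1-|I \cap \{u,v\}|.
  \]
  Hence $I_0=I \cap V(G_0)$ is independent in $G_0$, and $\loss(I)=m-3|I_0|$.
\end{proof}

\subsection{Construction} \label{ssec:construction}

Fix $Q$, $\lambda$ and the layout from Lemma~\ref{lem:layout}. Let $\lo(b)$ and
$\hi(b)$ be the heights of the lower and upper end of a bar $b$, and let
$H=10+\max_b\hi(b)$. A \emph{column} is a vertical line that contains a bar. For
a column $c$ with lowest bar $b$, put $\gamma_c=\lo(b)-3$. We construct a plane
graph $G$ in three steps; see Figure~\ref{fig:gadget}.

\paragraph*{Hairpins.}
For each bar $b$, at horizontal position $x_b$, choose $\delta_b>0$ smaller than
half the least distance between two columns. Within a column, lower bars get
larger values. The \emph{hairpin} of $b$ is the curve that descends from
$s_b=(x_b-\delta_b,H)$ to height $\lo(b)-3$, crosses the column, and ascends to
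$t_b=(x_b+\delta_b,H)$. The hairpins are pairwise disjoint, and those of one
column are nested. The terminal pairs are the pairs $\{s_b,t_b\}$, so the pairing
is bundled serial.

Consider an edge $bb'$ of $Q$, with $b$ on the left. By~$(*)$, its segment
crosses exactly the following hairpins, once each and in this order: that of
$b$; those of the bars below $b$ in its column, from highest to lowest; those of
the bars below $b'$ in its column, from lowest to highest; and that of $b'$.

\paragraph*{Diamonds.}
We double the following pieces of the hairpin of each bar $b$.
\begin{itemize}
\item The \emph{tip} is the piece below height $\hi(b)+2$.
\item Whenever an edge of $Q$ not incident with $b$ crosses the hairpin, say at
  height $h$, the piece around the crossing between heights $h-2$ and $h+2$ is a
  \emph{relay}.
\end{itemize}
For a relay we have $h \ge \hi(b)+10$, so these pieces are disjoint. Each piece
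is replaced by two nearby curves with the same ends, its \emph{inner route} and
its \emph{outer route}, where the inner route is on the side of the hairpin that
contains $b$. The two ends become vertices. The open region between the routes is
a \emph{diamond} of $b$. Each route of the tip meets the column in one vertex, its
\emph{foot}. We place the inner foot at height $\lo(b)-2$ and the outer foot at
height $\lo(b)-3$.

\paragraph*{Contacts.}
An edge $e$ of $Q$, at height $h$, passes through a tip, some relays, and another
tip. For every two consecutive diamonds along $e$, stretch the two routes that
face each other horizontally, within heights $h-2$ to $h+2$, until they share a
vertical segment from height $h-1$ to $h+1$. This segment becomes an edge of $G$,
called a \emph{contact} of $e$. It has one of the two diamonds on each side. There
are two kinds of contact.
\begin{itemize}
\item A \emph{nested} contact lies on an outer route of a bar $b$, and on an inner
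  route of the next bar $b'$ below $b$ in the same column. The diamond of $b$ is
  on the side facing the column.
\item A \emph{bridging} contact lies on outer routes of the lowest bars of the two
  columns that contain the ends of $e$. Each diamond is on the side facing its own
  column.
\end{itemize}

\begin{figure}
  \centering
  \begin{tikzpicture}[xscale=1.35,yscale=1.05]
    \draw[dotted] (-2,4) -- (4.6,4);
    \draw[dashed,gray] (0,-0.9) -- (0,4);
    \draw[dashed,gray] (3.5,-0.9) -- (3.5,4);
    \draw[fill=gray!25] (-0.5,2.7) -- (0,1.6) -- (0.5,2.7) -- (1,2.2) -- (1,1.8)
      -- (0,1.1) -- (-0.75,2) -- cycle;
    \draw[fill=gray!25] (1.5,2.7) -- (1,2.2) -- (1,1.8) -- (1.5,1.3)
      -- (2.3,1.8) -- (2.3,2.2) -- cycle;
    \draw[fill=gray!25] (-1.5,0.5) -- (0,0) -- (1.5,0.5) -- (0,-0.6) -- cycle;
    \draw[fill=gray!25] (3,2.7) -- (3.5,1.6) -- (4,2.7) -- (4.25,2) -- (3.5,1.1)
      -- (2.3,1.8) -- (2.3,2.2) -- cycle;
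    \foreach \x in {-0.5,0.5,1.5,3,4} \draw (\x,4) -- (\x,2.7);
    \draw (-1.5,4) -- (-1.5,0.5);
    \draw (1.5,1.3) -- (1.5,0.5);
    \draw[line width=2.2pt] (1,1.8) -- (1,2.2);
    \draw[line width=2.2pt] (2.3,1.8) -- (2.3,2.2);
    \foreach \x/\y in {0/1.6,0/1.1,0/0,0/-0.6,3.5/1.6,3.5/1.1}
      \node[draw,circle,fill=white,inner sep=1.4pt] at (\x,\y) {};
    \foreach \x/\name in {-1.5/s_a,-0.5/s_b,0.5/t_b,1.5/t_a,3/s_{b'},4/t_{b'}}
      \node[circle,fill,inner sep=1.5pt,label=above:{$\name$}] at (\x,4) {};
  \end{tikzpicture}
  \caption{An edge $bb'$ of $Q$, with one bar $a$ below $b$. Columns are dashed,
    diamonds are shaded, contacts are thick and feet are white. The relay of $a$
    needs one of the two contacts, so $b$ and $b'$ cannot both take their outer
    routes.}
  \label{fig:gadget}
\end{figure}

This completes $G$. It has maximum degree three, and every diamond is a face. It
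lies in the half-plane of heights at most $H$ and meets its boundary exactly in
the terminals. By tilting horizontal parts slightly, we draw every edge with
strictly monotone height. By~$(*)$, an edge of $Q$ that passes from one side of a
column $c$ to the other has height at most $\gamma_c-7$. Therefore:
\begin{itemize}
\item[$(**)$] the points of $G$ on a column $c$ at height at least $\gamma_c$ are
  exactly the feet of the bars in $c$.
\end{itemize}

\paragraph*{Lengths.}
Define a potential $\varphi$ on $V(G)$. Every foot in column $c$ has potential
$\gamma_c$, and the potential of every other vertex is its height. Thus every
hairpin is measured as if it went down as far as the lowest hairpin of its
column. The potential never exceeds the height. Since both edges at a foot lead
upwards, the higher end of every edge has strictly larger potential.

The \emph{span} of an edge $uv$ is the positive integer
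$|\varphi(u)-\varphi(v)|$. Each contact of an edge $e \in E(Q)$ has
\emph{discount} $\lambda(e)$, and all other edges have discount zero. Let
$\Lambda$ be the sum of all discounts. The length of an edge is $\Lambda+1$ times
its span, minus its discount. This is a positive integer of polynomial size.

\subsection{Rounding a solution} \label{ssec:rounding}

The span of a path is the sum of the spans of its edges.

\begin{lemma} \label{lem:tight}
  Let $b$ be a bar in column $c$. Every $s_b$--$t_b$ path has span at least
  $2(H-\gamma_c)$. If equality holds, then the path strictly descends to a foot
  in $c$ and then strictly ascends, and it meets $c$ only in this foot.
\end{lemma}
\begin{proof}
  The path meets $c$, since $s_b$ and $t_b$ are on opposite sides. Suppose that
  it meets $c$ in a point that is not a foot. By~$(**)$ and the monotonicity of
  the edges, it has a vertex of height, and hence potential, less than
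  $\gamma_c$. Its span then exceeds $2(H-\gamma_c)$.

  Otherwise, it contains a foot of potential $\gamma_c$. The span is then at
  least $2(H-\gamma_c)$, with equality only if the potential decreases on every
  edge before this foot and increases on every edge after it. The same then
  holds for the height, so the path has no other foot.
\end{proof}

Call a solution \emph{tight} if all its paths attain this bound. Call it
\emph{canonical} if the path for each $b$ follows the hairpin of $b$, taking one of
the two routes at each diamond. Canonical solutions are tight. The converse can
fail, because a path may use the tip of another bar in its column. The next lemma
shows that this never helps.

\begin{lemma} \label{lem:round}
  For every tight solution, there is a canonical solution that uses all the
  contacts that the tight solution uses.
\end{lemma}
\begin{proof}
  Let $(P_b)_{b \in V(Q)}$ be a tight solution. Let $R_b$ be the closed disc
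  bounded by $P_b$ and the segment $s_bt_b$. Each diamond is a face of $G$, so it
  is either contained in $R_b$ or disjoint from it. Since the paths are
  vertex-disjoint, the order of the terminals gives the following.
  \begin{enumerate}
  \item[(R1)] If $b$ is above $b'$ in the same column, then
    $R_b \subseteq R_{b'} \setminus P_{b'}$. If $b$ and $b'$ are in different
    columns, then $R_b \cap R_{b'}=\emptyset$.
  \end{enumerate}
  Let $v$ be the midpoint of a contact, and let $a$ be any bar.
  \begin{enumerate}
  \item[(R2)] If $v \in R_a \setminus P_a$, then both diamonds at $v$ lie in
    $R_a$. If $v \notin R_a$, then neither does.
  \item[(R3)] If $v \in P_a$, then the diamond on the side of $v$ facing the column
    of $a$ lies in $R_a$, and the other does not.
  \end{enumerate}
  Here (R2) holds because $v$ is an interior, respectively exterior, point of
  $R_a$. For (R3), Lemma~\ref{lem:tight} shows that the horizontal line through
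  $v$ crosses $P_a$ exactly twice, once on each side of the column of $a$. So
  $R_a$ meets this line in the segment between the two crossings.

  Define $P'_b$ by following the hairpin of $b$. At a diamond $D$ of $b$, take the
  outer route if $D \subseteq R_b$, and the inner route otherwise. Two such paths
  can only meet by using the same contact. It remains to show that each contact is
  used by at most one new path, and by at least one if it was used before. Fix a
  contact with midpoint $v$, between a diamond $D$ of $b$ and a diamond $D'$ of
  $b'$.

  \paragraph*{Case 1.}
  The contact is nested, with $b$ above $b'$. Then $P'_b$ uses it if and only if
  $D \subseteq R_b$, and $P'_{b'}$ uses it if and only if
  $D' \not\subseteq R_{b'}$. If $D \subseteq R_b$, then
  $v \in R_b \subseteq R_{b'} \setminus P_{b'}$, so $D' \subseteq R_{b'}$ by (R2).
  Thus the contact is not used twice.

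  Now suppose that $v \in P_a$ for some bar $a$. No bar lies between $b$ and $b'$
  in their column, so one of the following holds.
  \begin{itemize}
  \item $a \in \{b,b'\}$. Then $P'_a$ uses the contact, by (R3).
  \item $a$ is above $b$ in the same column. Then $v \in R_b \setminus P_b$ by
    (R1), so $P'_b$ uses the contact, by (R2).
  \item $a$ is below $b'$ in the same column, or in another column. Then
    $v \notin R_{b'}$ by (R1), so $P'_{b'}$ uses the contact, by (R2).
  \end{itemize}

  \paragraph*{Case 2.}
  The contact is bridging, and $b,b'$ are the lowest bars of columns $c,c'$, with
  $c$ on the left. If both new paths used it, then $v$ would lie in
  $R_b \cap R_{b'}$, contrary to (R1).

  Now suppose that $v \in P_a$, and let $h$ be the height of $v$. An edge of $Q$
  joins $c$ and $c'$ at height $h$, so $h>\gamma_c$ and $h>\gamma_{c'}$. We claim
  that $a$ lies in $c$ or $c'$. If the column of $a$ is strictly between them,
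  then by~$(*)$ all its feet have height at least $h+7$. By
  Lemma~\ref{lem:tight}, $P_a$ then does not reach $v$. If the column of $a$ is to
  the left of $c$, then the strictly descending part of $P_a$ from a terminal to
  $v$ crosses $c$ above height $h$. By~$(**)$, it passes through a foot. This is
  impossible, as both edges at a foot lead upwards. A column to the right of $c'$
  is excluded in the same way, which proves the claim.

  By symmetry, let $a$ lie in $c$. If $a=b$, then $D \subseteq R_b$ by (R3).
  Otherwise $a$ is above $b$, and $D \subseteq R_b$ by (R1) and (R2). In both
  cases, $P'_b$ uses the contact.
\end{proof}

\subsection{Correctness and the dichotomy}

\begin{lemma} \label{lem:canonical}
  A canonical solution exists, and the maximum total discount of a canonical
  solution is $\Lambda-\loss(Q)$.
\end{lemma}
\begin{proof}
  Given a canonical solution, let $I$ be the set of bars whose paths take the
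  outer route of their tip. Consider an edge $e=bb'$ of $Q$ with $r$ relays, and
  hence $r+1$ contacts. Each relay uses exactly one of these contacts, and the two
  tips use $|I \cap \{b,b'\}|$ more. As no contact is used twice,
  $|I \cap \{b,b'\}| \le 1$, and exactly $1-|I \cap \{b,b'\}|$ contacts of $e$ are
  unused. Thus $I$ is independent, and the total discount is $\Lambda-\loss(I)$.

  Conversely, let $I$ be independent. Take the outer route at the tips of the bars
  in $I$, and the inner route at all other tips. For each edge $e$ of $Q$, let all
  relays of $e$ take their right-hand route if the left end of $e$ is in $I$, and
  their left-hand route otherwise. No contact is used twice, so this is a
  canonical solution, and its discount is $\Lambda-\loss(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  Let $G_0$ be a connected cubic planar graph with $m$ edges, and construct $Q$
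  and $G$ as above. Let $B$ be the sum of the bounds in Lemma~\ref{lem:tight} over
  all bars. A tight solution exists, and has length at most $(\Lambda+1)B$. A
  solution that is not tight has length at least
  $(\Lambda+1)(B+1)-\Lambda>(\Lambda+1)B$. Hence the optimal solutions are the
  tight solutions of maximum discount. By Lemma~\ref{lem:round}, one of them is
  canonical. By Lemmas~\ref{lem:canonical} and~\ref{lem:layout}, the optimum is
  \[
    (\Lambda+1)B-\Lambda+m-3\alpha(G_0).
  \]
  Thus $\alpha(G_0) \ge j$ if and only if there is a solution of length at most
  $(\Lambda+1)B-\Lambda+m-3j$. Finally, replace each edge of length $w$ by a path
  with $w$ edges. The lengths are polynomially bounded, so this takes polynomial
  time. It preserves the optimum, the pairing and the maximum degree.
\end{proof}

\thmdichotomy*
\begin{proof}
  If the number of ears is bounded, apply Theorem~\ref{thm:ears}. Otherwise, for
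  every $p$, some member of $\cC$ has at least $p$ ears. Deleting all pairs except
  $p$ ears shows that $\cC$ contains the serial order with $p$ pairs. By closure
  under duplication, $\cC$ contains every bundled serial pairing, and
  Theorem~\ref{thm:hard} applies.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

We have shown that minimizing the total length of disjoint paths with all
terminals on one face is NP-hard, and that it is tractable for polynomially
bounded lengths when the pairing has boundedly many ears. The number of ears plays
the role that the rank plays in~\cite{EKW25}. One Pfaffian handles any number of
paths, and the number of ears bounds the dimension in which we have to sieve.

Three questions remain. First, is \OF{} fixed-parameter tractable in the number of
ears? Our sieve computes the coefficient of every proper pairing, although only
the lowest term of one coefficient is needed. Second, for fixed $p \ge 4$, can the
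dependence on $W$ be made polynomial in $\log W$? Third, what happens for families
of pairings that are closed only under deletion? The serial orders form such a
family, and they are tractable despite having unboundedly many ears~\cite{BNZ15}.
Our reduction uses many groups of nested pairs and many pairs in each group, so
pairings of bounded nesting depth are the natural next case.

\end{document}
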